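\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,booktabs,tabularx}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\p}{\boldsymbol p}
\newcommand{\hp}{\widehat{\boldsymbol p}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ind}{\operatorname{ind}}

\title{Chern spectrum and extension classes of local conserved resolutions in the Dirac doublet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mode expansions of the free massive Dirac field lift the twofold spin degeneracy by diagonalizing a conserved operator. Guo, Xu and Gu recently showed that three first-order choices used in cylindrical problems behave differently in momentum space, with Chern numbers $0$ or $\pm1$ where these are defined. We treat all Hermitian constant-coefficient differential operators that commute with the Dirac Hamiltonian. For operators of order at most $N$, with $N\ge2$, the Chern numbers of the positive-energy eigenlines on any nonzero momentum sphere are exactly the integers $|C|\le\lceil3N^2/4\rceil+1$. The bound follows from a residue identity, and a recursive construction realizes every allowed value. First-order operators, and axially symmetric operators of any order, give only $0$ and $\pm1$. At first order we also classify the extension behavior throughout momentum space. The defect set is empty, a unit monopole, a monopole--antimonopole pair, a neutral point, or a conic, and the projectors never extend across it. All five types occur among cylindrical resolutions.
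\end{abstract}

\section{Introduction}

Energy and momentum do not fix the spin state of a free Dirac particle, so every mode expansion needs one more label. Different applications supply it in different ways. Rotating fermionic matter is described with transverse helicity~\cite{JiangLiao}, boost-invariant quantization with a transverse separation constant~\cite{MDC}, and twisted-electron scattering with helicity~\cite{Serbo}. Each label is the eigenvalue of a conserved differential operator, which resolves the positive-energy doublet into two lines at almost every momentum. The resulting cylindrical modes span a common solution space~\cite{Companion}.

Guo, Xu and Gu~\cite{GXG} showed that these three resolutions nevertheless differ globally. The projectors of the transverse helicity $K$ have no limit on the momentum axis. Those of the separation operator $K_m$ are smooth everywhere. The helicity lines have Chern numbers $\pm1$ on momentum spheres and are singular at the origin. Their comparison leaves open whether other behaviors are possible, and which line bundles a conserved operator can select.

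The second question has content only if the operator is required to be local, since any splitting of the doublet is selected by some nonlocal conserved operator. We therefore consider all Hermitian constant-coefficient differential operators of order at most $N$ that commute with the massive Dirac Hamiltonian. Our main result is that, on every nonzero momentum sphere, the Chern numbers of their positive-energy eigenlines are exactly the integers satisfying
\begin{equation}
|C|\le c_N,\qquad c_1=1,\qquad
c_N=\left\lceil\frac{3N^2}{4}\right\rceil+1\quad(N\ge2).
\label{eq:main}
\end{equation}
Thus second-order operators reach $|C|=4$, third-order operators reach $8$, and fourth-order operators reach $13$. The bound also covers operators whose eigenvalues cross or touch on the sphere, provided that the ordered spectral projectors extend continuously.

Two further results answer the first question. Conservation of $J_z$ forces $|C|\le1$ at every order, so the Chern numbers found in Ref.~\cite{GXG} exhaust the cylindrical possibilities. Its three extension behaviors are not exhaustive. First-order operators have exactly five types of defect, all of which occur with $J_z$ conserved. In one of the two additional types the eigenlines are smooth and Chern trivial on every nonzero sphere and still fail to extend through the origin.

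Several ingredients are known. The first-order conserved operators are the classical vector and tensor polarization operators~\cite{FradkinGood,BordovitsynTernov}, and the general first-order Dirac symmetry was found in Ref.~\cite{McLenaghanSpindel}. Subbundles selected by an observable have been studied for spin and for helicity~\cite{Prodan,PalmerducaQin}. Bounding an index by the signature of a residue form is the method of Petrovskii and Oleinik, Arnold, and Khovanskii~\cite{PO,Arnold,Khovanskii}. Arriagada Cort\'es and Juri\v{c}i\'c recently used a Hermitian version of it to find the maximal Chern numbers of a lattice model, range by range, through thirteenth-neighbor hopping~\cite{AJ}. Our upper bound uses the same method. Khovanskii's sharp estimates concern fields with components of independently prescribed degrees. The Bloch vectors of order-$N$ Dirac operators are not such a class: on a sphere they lie strictly between the polynomial fields of degrees $N-1$ and $N+1$, and differ from those of degree $N$. What is new here is the identification of this class, its exact Chern spectrum~\eqref{eq:main} at all orders, and the complete first-order extension classification.

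Section~\ref{sec:doublet} determines the local conserved operators and their restrictions to a momentum sphere. Section~\ref{sec:bound} proves the bound, and Section~\ref{sec:realize} realizes all values that it allows. Section~\ref{sec:global} treats the extension problem and axial symmetry. Section~\ref{sec:discussion} discusses the scope of the results.

\section{Dirac doublet and local symmetry reductions}
\label{sec:doublet}

\subsection{Rank-two sector and resolving operators}

We use the conventions of Ref.~\cite{GXG}, with $\hbar=c=1$ and $m>0$. The momentum $\p$ has modulus $p$, direction $\hp$, polar angles $(\theta,\phi)$, and cylindrical components $(\kappa,k_z)$. In the Dirac representation the Hamiltonian and a global orthonormal frame of its positive-energy eigenspace are
\begin{equation}
H=\bs\alpha\cdot\p+\beta m,\qquad
U=\sqrt{\frac{E+m}{2E}}
\begin{pmatrix}\one_2\\[1mm] \dfrac{\bs\sigma\cdot\p}{E+m}\end{pmatrix},
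\qquad E=\sqrt{m^2+p^2}.
\label{eq:frame}
\end{equation}
A \emph{local conserved operator of order at most $N$} is a Hermitian $4\times4$ matrix $Q(\p)$, polynomial of degree at most $N$ in $\p$, with $[Q,H]=0$. The traceless part of $U^\dagger QU$ has the form $\bs d\cdot\bs\sigma$, and we call $\bs d(\p)$ the Bloch vector of $Q$. The zeros of $\bs d$ form the \emph{defect set}. Away from it the spectral projectors are
\begin{equation}
\Pi_{Q,s}=U\pi_{Q,s}U^\dagger,\qquad
\pi_{Q,s}=\frac12(\one_2+s\,\bs n_Q\cdot\bs\sigma),\qquad
\bs n_Q=\frac{\bs d}{|\bs d|},\qquad s=\pm1.
\end{equation}

Let $S_p^2$ be the momentum sphere of radius $p>0$ about the origin. We call $Q$ \emph{regular} on $S^2_p$ if $\bs d$ is not identically zero there and the restriction of $\bs n_Q$ extends continuously to the whole sphere. Because $U$ is global, the eigenlines are pullbacks by $\bs n_Q$ of the spin-$\frac12$ lines over the Bloch sphere. With the sign convention in which helicity has $C_s=-s$,
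\begin{equation}
C_{Q,s}=-s\deg\bs n_Q .
\label{eq:Cdeg}
\end{equation}
For a nowhere vanishing field on the sphere we write $\deg\bs d$ for the degree of $\bs d/|\bs d|$.

The precise form of Eq.~\eqref{eq:main} is that, for all $m>0$, $p>0$, $N\ge1$, and $s=\pm1$,
\begin{equation}
\bigl\{C_{Q,s}:\ Q\text{ has order at most $N$ and is regular on }S_p^2\bigr\}
=\mathbb Z\cap[-c_N,c_N].
\label{eq:spectrum}
\end{equation}

\subsection{Conserved operators of arbitrary order}

The matrices $\rho_1=\gamma_5$, $\rho_2=-\ii\beta\gamma_5$, and $\rho_3=\beta$ obey the Pauli algebra, commute with $\bs\Sigma$, and satisfy $\bs\alpha=\rho_1\bs\Sigma$. Set $\rho_0=\one$ and expand
\[
Q=\sum_{j=0}^3\rho_j\,(q_j+\bs\Sigma\cdot\bs r_j)
\]
with real polynomial coefficients. Then
\begin{align}
\frac{[H,Q]}{2\ii}={}&\bs\Sigma\cdot(\p\times\bs r_1)
+\rho_1\bigl[\bs\Sigma\cdot(\p\times\bs r_0-m\bs r_2)-mq_2\bigr]\nonumber\\
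&+\rho_2\bigl[\bs\Sigma\cdot(m\bs r_1-q_3\p)+mq_1-\p\cdot\bs r_3\bigr]
+\rho_3\bigl[q_2\,\bs\Sigma\cdot\p+\p\cdot\bs r_2\bigr].
\end{align}
This vanishes if and only if
\begin{equation}
q_2=0,\qquad m\bs r_2=\p\times\bs r_0,\qquad
m\bs r_1=q_3\p,\qquad mq_1=\p\cdot\bs r_3 .
\label{eq:commutant}
\end{equation}
Hence $Q=q_0+(q_3H+\bs r_3\cdot\bs T+\bs r_0\cdot\bs\mu)/m$, where
\begin{equation}
\bs T=m\beta\bs\Sigma+\gamma_5\p,\qquad
\bs\mu=m\bs\Sigma-\ii\beta\,\bs\alpha\times\p
\end{equation}
are the standard polarization operators~\cite{FradkinGood,BordovitsynTernov}.

Suppose that $Q$ has order at most $N$. By Eq.~\eqref{eq:commutant}, $q_3$ has degree at most $N-1$. The degree-$N$ part of $\bs r_3$ is orthogonal to $\p$, and that of $\bs r_0$ is parallel to $\p$. Exactness of the Koszul complex of $(p_x,p_y,p_z)$ lets us write these parts as $\p\times\bs y$ and $h\p$, with $\bs y$ and $h$ polynomial of degree $N-1$. Up to terms that are scalar on the doublet, the operators of order at most $N$ are therefore exactly
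\begin{equation}
Q=\bs u\cdot\bs T+\bs v\cdot\bs\mu
+\bs y\cdot\beta(\bs\Sigma\times\p)+h\,\bs\Sigma\cdot\p ,
\label{eq:generalQ}
\end{equation}
where $\bs u,\bs v,\bs y,h$ are arbitrary real polynomials of degree at most $N-1$. The operators of Ref.~\cite{GXG} are $K=\beta(\bs\Sigma\times\p)_z$, $K_m=-\mu_z$, and $\bs\Sigma\cdot\p$.

Let the subscripts $\parallel$ and $\perp$ denote the parts of a vector along and orthogonal to $\p$. Equation~\eqref{eq:frame} gives
\begin{equation}
\begin{aligned}
U^\dagger\bs\Sigma U&=\frac mE\bs\sigma_\perp+\bs\sigma_\parallel,&
U^\dagger\beta\bs\Sigma U&=\bs\sigma_\perp+\frac mE\bs\sigma_\parallel,\\
U^\dagger\gamma_5U&=\frac{\bs\sigma\cdot\p}{E},&
U^\dagger(-\ii\beta\bs\alpha)U&=\frac{\p\times\bs\sigma}{E}.
\end{aligned}
\end{equation}
The Bloch vector of the operator~\eqref{eq:generalQ} is thus
\begin{equation}
\bs d=(m\bs u+E\bs v)_\perp+(E\bs u+m\bs v)_\parallel+\p\times\bs y+h\p .
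\label{eq:d}
\end{equation}
The canonical-spin lines are also included, since $\bs u=\bs v=\bs e_z$ gives $\bs d=(E+m)\bs e_z$.

\subsection{Restriction to a momentum sphere}
\label{sec:sphere}

On $S_p^2$ the energy is a constant larger than $m$. The combinations $m\bs u+E\bs v$ and $E\bs u+m\bs v$ can therefore be prescribed independently. Every polynomial of degree at most $N$ is a constant plus the scalar product of $\hp$ with a vector polynomial of degree at most $N-1$. For $N\ge1$, the restrictions of the fields~\eqref{eq:d} consequently form the space
\begin{equation}
\cV_N=\bigl\{f\hp+\bs w_\perp+\hp\times\bs y\bigr\},
\label{eq:VN}
\end{equation}
where $f$ has degree at most $N$, and $\bs w,\bs y$ have degree at most $N-1$, as real polynomials in $\hp$. This space does not depend on $m$ or $p$, and it contains the constant vectors. We also set $\cV_0=\mathbb R\hp$, which serves only to start an induction. Multiplication by a real polynomial of degree $k$ maps $\cV_N$ into $\cV_{N+k}$.

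Introduce $\zeta=\tan(\theta/2)e^{\ii\phi}$, and let $\cP_{k,l}$ be the space of complex polynomials of degree at most $k$ in $\zeta$ and at most $l$ in $\bar\zeta$. The four components of $(1+|\zeta|^2)(1,\hp)$ span $\cP_{1,1}$. The complex polynomials of degree at most $k$ in $\hp$ therefore form the space $(1+|\zeta|^2)^{-k}\cP_{k,k}$. The vector
\begin{equation}
\bs\varepsilon=(1+|\zeta|^2)e^{\ii\phi}(\bs e_\theta+\ii\bs e_\phi)
=\bigl(1-\zeta^2,\ \ii(1+\zeta^2),\ -2\zeta\bigr)
\end{equation}
satisfies $\bs\varepsilon\times\hp=\ii\bs\varepsilon$, and its components span $\cP_{2,0}$. For $\bs d\in\cV_N$ with spherical components $(d_p,d_\theta,d_\phi)$, define
\begin{equation}
\begin{aligned}
F&=(1+|\zeta|^2)^Nd_p=(1+|\zeta|^2)^Nf,\\
G&=(1+|\zeta|^2)^Ne^{\ii\phi}(d_\theta+\ii d_\phi)
=(1+|\zeta|^2)^{N-1}\bs\varepsilon\cdot(\bs w+\ii\bs y).
\end{aligned}
\label{eq:FG}
\end{equation}
Since $\bs w+\ii\bs y$ is an arbitrary complex vector polynomial of degree at most $N-1$, we obtain
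\begin{equation}
\cV_N\simeq\bigl\{(F,G):\ F\in\cP_{N,N}\text{ real valued},\quad G\in\cP_{N+1,N-1}\bigr\}.
\label{eq:iso}
\end{equation}
Up to a positive factor, $G$ is the tangent field $\bs d_\perp$ written in the chart $\zeta$. In the helicity basis, $F$ gives the diagonal part of $\bs d\cdot\bs\sigma$ and $G$ gives the helicity-flip part.

\section{Residue bound on the Chern number}
\label{sec:bound}

\subsection{Index formula and removable degeneracies}

Let $\bs d$ and $\bs D$ be smooth nowhere vanishing fields on the sphere. Write $\bs D^{(d)}$ for the part of $\bs D$ orthogonal to $\bs d$. It is a section of the plane bundle orthogonal to $\bs d$, which we orient by $\bs d$. The Lefschetz coincidence formula reads
\begin{equation}
\deg\bs d-\deg\bs D=\sum_{\bs D^{(d)}=0,\ \bs D\cdot\bs d<0}\ind\bs D^{(d)},
\label{eq:coincidence}
\end{equation}
where nonisolated zeros are counted after a small perturbation. Indeed, the right side is the intersection number of the map $(\bs d/|\bs d|,\bs D/|\bs D|)$ with the antidiagonal in $S^2\times S^2$. It is therefore linear in the two degrees, and the pairs $(\hp,\bs e_z)$ and $(\bs e_z,\hp)$ fix the coefficients.

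Applying Eq.~\eqref{eq:coincidence} to the pairs $(\hp,\pm\bs d)$ gives
\begin{equation}
\deg\bs d=1-\sum_{d_p<0}\ind\bs d_\perp
=\sum_{d_p>0}\ind\bs d_\perp-1
=\frac12\sum\sgn(d_p)\ind\bs d_\perp ,
\label{eq:index}
\end{equation}
with all sums taken over zeros of $\bs d_\perp$. The last form is the spherical counterpart of the signed-vortex formula for two-band insulators~\cite{Sticlet}.

It suffices to bound the degree of nowhere vanishing members of $\cV_N$. To see this, let $Q$ be regular on the sphere, and let $Z_0$ be the zero set of $\bs d$ there. The set $Z_0$ is algebraic and has dimension at most one. The continuous extension of $\bs n_Q$ is semialgebraic, since its graph is the closure of the graph of $\bs d/|\bs d|$. Semialgebraic maps do not raise dimension~\cite{BCR}, so there is a unit vector $\bs e$ with $-\bs e\notin\bs n_Q(Z_0)$. On the compact set where $\bs n_Q=-\bs e$, we then have $|\bs d|>\epsilon$ for some $\epsilon>0$. It follows that
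\[
\bs d+\epsilon\bs e+t\bs n_Q=(|\bs d|+t)\bs n_Q+\epsilon\bs e
\]
has no zeros for any $t\ge0$. The field $\bs d+\epsilon\bs e\in\cV_N$ thus vanishes nowhere and has degree $\deg\bs n_Q$.

For $N=1$, a small perturbation makes $G$ a holomorphic quadratic with two simple zeros. Equation~\eqref{eq:index} then gives $|\deg\bs d|\le1=c_1$.

\subsection{Signature of the residue form}

Let $N\ge2$. Following the signature method of Refs.~\cite{Khovanskii,AJ}, we replace $\bar\zeta$ by an independent variable $\omega$. Define the involution $\iota(\zeta,\omega)=(\bar\omega,\bar\zeta)$, whose fixed points are the physical momenta in this chart. For $R\in\cP_{k,l}$ set $R^*=\overline{R\circ\iota}\in\cP_{l,k}$. Reality of $F$ means that $F^*=F$.

A small perturbation of a nowhere vanishing $\bs d$ preserves its degree. We may therefore assume the following:
\begin{itemize}
\item $G$ is irreducible and has bidegree exactly $(N+1,N-1)$;
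\item the curves $G=0$ and $G^*=0$ in $\mathbb{CP}^1\times\mathbb{CP}^1$ meet transversally in a set $Z\subset\mathbb C^2$;
\item $F$ has no zero on $Z$.
\end{itemize}
Indeed, by Bertini's theorem these conditions hold outside a proper algebraic subset of $\cP_{N,N}\times\cP_{N+1,N-1}\times\cP_{N-1,N+1}$ when the three polynomials are chosen independently. By Eq.~\eqref{eq:iso}, the triples $(F,G,G^*)$ fill a real form of that space, so the exceptional fields are nowhere dense in $\cV_N$. B\'ezout's theorem gives
\begin{equation}
|Z|=(N+1)^2+(N-1)^2=2N^2+2 .
\end{equation}

The Jacobian $\Delta=\partial_\zeta G\,\partial_\omega G^*-\partial_\omega G\,\partial_\zeta G^*$ satisfies $\Delta^*=\Delta$. At a physical zero it equals $|\partial_\zeta G|^2-|\partial_{\bar\zeta}G|^2$, and its sign is the index of $\bs d_\perp$. On complex functions on $Z$, consider the nondegenerate Hermitian form
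\begin{equation}
\langle R,S\rangle=\sum_{z\in Z}\frac{F(z)}{\Delta(z)}\,R(z)\,\overline{S(\iota z)} .
\end{equation}
A pair $\{z,\iota z\}$ with $z\ne\iota z$ contributes one positive and one negative eigenvalue. A physical zero contributes one eigenvalue of sign $\sgn(F\Delta)$. By Eq.~\eqref{eq:index}, the numbers $\nu_\pm$ of positive and negative eigenvalues obey
\begin{equation}
\nu_++\nu_-=2N^2+2,\qquad \nu_+-\nu_-=2\deg\bs d .
\label{eq:signature}
\end{equation}

For $Y\in\cP_{2N-2,2N-2}$, the form $Y\,\dd\zeta\wedge\dd\omega/(GG^*)$ has no pole along either line at infinity, because $GG^*$ has bidegree $(2N,2N)$. The global residue theorem~\cite{GH} on $\mathbb{CP}^1\times\mathbb{CP}^1$ yields the Euler--Jacobi identity
\begin{equation}
\sum_{z\in Z}\frac{Y(z)}{\Delta(z)}=0 .
\end{equation}
Take $k=\lfloor N/2\rfloor-1$ and $l=\lceil N/2\rceil-1$, so that $k+l=N-2$. For $R,S\in\cP_{k,l}$ we have $FRS^*\in\cP_{2N-2,2N-2}$, and hence $\langle R,S\rangle=0$.

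Restriction from $\cP_{k,l}$ to $Z$ is injective. A nonzero $R\in\cP_{k,l}$ is not divisible by the irreducible polynomial $G$, so it vanishes on the curve $G=0$ at no more than
\[
k(N-1)+l(N+1)\le(N-2)(N+1)<|Z|
\]
points. The Hermitian form therefore vanishes on a subspace of dimension $(k+1)(l+1)=\lfloor N^2/4\rfloor$. Such a subspace meets every definite subspace trivially, which forces $\nu_\pm\ge\lfloor N^2/4\rfloor$. Equation~\eqref{eq:signature} now gives
\begin{equation}
|\deg\bs d|\le N^2+1-\left\lfloor\frac{N^2}{4}\right\rfloor
=\left\lceil\frac{3N^2}{4}\right\rceil+1=c_N .
\label{eq:upper}
\end{equation}

\section{Exact realization of the allowed Chern numbers}
\label{sec:realize}

Let $\mathcal S_N$ be the set of degrees of nowhere vanishing fields in $\cV_N$. We prove that, for every $N\ge0$,
\begin{equation}
C\in\mathcal S_N,\quad j\in\mathbb Z,\quad |j|\le3N+3
\qquad\Longrightarrow\qquad C+j\in\mathcal S_{N+2}.
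\label{eq:step}
\end{equation}
The construction multiplies a given field by a polynomial that vanishes on two nearby circles, and then lifts the resulting degeneracy with a prescribed winding. It is in the spirit of the classical small-perturbation constructions of real algebraic curves.

\subsection{Winding along the equator}
\label{sec:equator}

For $k\in\frac12\mathbb Z_{\ge0}$, let $\cT_k$ be the space of real trigonometric polynomials in $\phi$ with frequencies $-k,-k+1,\dots,k$. Equivalently, $\cT_k$ consists of the real binary forms of degree $2k$ in $\cos(\phi/2)$ and $\sin(\phi/2)$. Its dimension is $2k+1$. By Eqs.~\eqref{eq:FG} and~\eqref{eq:iso}, restricting the components $(d_p,d_\theta,d_\phi)$ to the equator $|\zeta|=1$ maps $\cV_N$ onto $\cT_N^3$ for every $N\ge1$.

For $N\ge1$, call $\bs A\in\cT_N^3$ \emph{generic} if the linear map
\begin{equation}
\cT_{(N-1)/2}^3\longrightarrow\cT_{(3N-1)/2},\qquad
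\bs\lambda\longmapsto\bs\lambda\cdot\bs A
\label{eq:generic}
\end{equation}
is bijective. Both spaces have dimension $3N$. The triple $(\cos N\phi,\sin N\phi,1)$ is generic, because multiplication by $e^{-\ii N\phi}$, $1$, and $e^{\ii N\phi}$ produces three disjoint ranges of frequencies. The determinant of the map is thus a nonzero polynomial in $\bs A$, and generic triples are open and dense. Surjectivity implies that the three binary forms in a generic $\bs A$ have no common factor. For $N=0$ we call every nonzero constant vector generic.

We claim that for generic $\bs A$ and every integer $|j|\le3N+3$, there are $\bs B\in\cT_{N+1}^3$ and $\bs B'\in\cT_{N+2}^3$, nowhere parallel to $\bs A$, whose projections orthogonal to $\bs A$ have relative winding number $j$.

The proof uses two linear relations among the components of $\bs A$, known for plane rational curves as a $\mu$-basis~\cite{CSC}. The map $\bs\lambda\mapsto\bs\lambda\cdot\bs A$ sends $\cT_{N/2}^3$, of dimension $3N+3$, to $\cT_{3N/2}$, of dimension $3N+1$. Choose two independent elements $\bs\lambda_1,\bs\lambda_2$ of its kernel. They are independent at every $\phi$. This is clear for $N=0$. For $N\ge1$, a nontrivial combination vanishing at $\phi_0$ could be divided by $\sin[(\phi-\phi_0)/2]$, which would give a nonzero element in the kernel of the map~\eqref{eq:generic}. Thus $\bs\lambda_1$ and $\bs\lambda_2$ span the plane orthogonal to $\bs A$ everywhere.

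For an integer $k\ge N$, consider
\begin{equation}
\cT_k^3\longrightarrow\cT_{k+N/2}^2,\qquad
\bs B\longmapsto(\bs\lambda_1\cdot\bs B,\ \bs\lambda_2\cdot\bs B).
\end{equation}
Its kernel consists of the triples that are everywhere parallel to $\bs A$. Since $\bs A$ has no common factor, the kernel equals $\cT_{k-N}\bs A$. The rank is therefore
\[
3(2k+1)-(2k-2N+1)=2(2k+N+1),
\]
and the map is onto. Taking $k=N+1$ and $k=N+2$, we can solve
\begin{equation}
(\bs\lambda_1+\ii\bs\lambda_2)\cdot\bs B=e^{\ii\ell\phi},\qquad
(\bs\lambda_1+\ii\bs\lambda_2)\cdot\bs B'=e^{\ii\ell'\phi}
\end{equation}
for any $\ell,\ell'\in N/2+\mathbb Z$ with $|\ell|\le3N/2+1$ and $|\ell'|\le3N/2+2$. Contraction with $\bs\lambda_1+\ii\bs\lambda_2$ identifies the plane orthogonal to $\bs A$ with $\mathbb C$. The identification is continuous, and periodic up to a sign that does not affect relative angles. The relative winding number is hence $\ell'-\ell$, up to one fixed orientation sign. This difference takes every integer value from $-3N-3$ to $3N+3$, which proves the claim.

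\subsection{Raising the order by two}

Let $\bs d\in\cV_N$ vanish nowhere and have degree $C$. After a small perturbation its equatorial restriction $\bs A$ is generic. Choose $\bs B$ and $\bs B'$ as above, and extend them to fields $\bs b\in\cV_{N+1}$ and $\bs b'\in\cV_{N+2}$. With $x=\cos\theta$, set
\begin{equation}
\bs D=x(x-x_1)\,\bs d+\delta\,\bs W\in\cV_{N+2},\qquad
\bs W=x\bs b+\eta\bs b' .
\label{eq:D}
\end{equation}
We choose the positive constants $x_1,\eta,\delta$ in that order.

First take $x_1<1$ so small that $\bs b^{(d)}\neq0$ on the band $0\le x\le x_1$. The section $\bs b^{(d)}$ then trivializes the plane bundle orthogonal to $\bs d$ over the band.

Next take $\eta$ so small that $\eta|\bs b'^{(d)}|<x_1|\bs b^{(d)}|$ on the circle $x=x_1$. On that circle $\bs W^{(d)}$ is nonzero and has winding zero relative to $\bs b^{(d)}$. On the equator it equals $\eta\bs b'^{(d)}$ and has relative winding $j$. Its total index in the band is therefore $j$, up to a fixed orientation sign.

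Finally, the zeros of $\bs W^{(d)}$ on the whole sphere form a compact set that avoids both circles. For sufficiently small $\delta$, the function $\bs D\cdot\bs d$ is nonzero on this set and has the sign of $x(x-x_1)$. Everywhere else $\bs D^{(d)}=\delta\bs W^{(d)}\ne0$. Thus $\bs D$ vanishes nowhere, and it is antiparallel to $\bs d$ exactly at the zeros of $\bs W^{(d)}$ in the band. By Eq.~\eqref{eq:coincidence}, $\deg\bs D-C$ equals $j$ up to a fixed sign. The range of $j$ is symmetric, so Eq.~\eqref{eq:step} follows.

\subsection{Second and third order and the full spectrum}

The fields $\pm\hp$ give $\mathcal S_0=\{-1,1\}$. Together with a constant field they give $\mathcal S_1=\{-1,0,1\}$. By Eq.~\eqref{eq:step}, $\mathcal S_2$ contains all integers from $-4$ to $4$, and $\mathcal S_3$ contains all integers from $-7$ to $7$. An explicit extremal second-order field is
\begin{equation}
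F=(1-|\zeta|^2)(1-3|\zeta|^2),\qquad
G=3(1-|\zeta|^2)\zeta^2+\bar\zeta .
\end{equation}
Here $d_p<0$ exactly on the annulus $1/3<|\zeta|^2<1$. The winding number of $G$ is $2$ on its inner boundary and $-1$ on its outer boundary. The enclosed index is $-3$, and Eq.~\eqref{eq:index} gives degree $4$.

The value $c_3=8$ requires a separate example. For small $\epsilon>0$, take
\begin{equation}
G=-\frac14\zeta(|\zeta|^2-1)(|\zeta|^2-3)+\frac\epsilon2(\zeta^4+\bar\zeta^2)\in\cP_{4,2}.
\end{equation}
Write $\zeta=e^{t+\ii\phi}$ and $\Lambda(t)=\sinh t\,(1-2\tanh t)$. Away from the poles,
\begin{equation}
e^{-3t-\ii\phi}G=\cosh t\,[\Lambda(t)+\epsilon\cos3\phi]+\ii\epsilon\sinh t\sin3\phi .
\label{eq:G3}
\end{equation}
The function $\Lambda$ has two zeros, at $t=0$ and $\tanh t=1/2$. Both are simple, and $\Lambda\to-\infty$ as $t\to\pm\infty$. For small $\epsilon$ the equations $\Lambda=\pm\epsilon$ therefore have exactly four solutions $t_1<0<t_2<t_3<t_4$, with
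\[
\Lambda(t_1)=\Lambda(t_4)=-\epsilon,\qquad
\Lambda(t_2)=\Lambda(t_3)=\epsilon,\qquad \Lambda'(t_3)<0 .
\]
The function~\eqref{eq:G3} has eighteen zeros. Six lie at $t=0$ with $\cos3\phi=0$. Three lie at each $t=t_i$, with $\cos3\phi=-\Lambda(t_i)/\epsilon$. The Jacobian of its real and imaginary parts with respect to $(t,\phi)$ equals $3\epsilon^2$ at the first six. At the three zeros with $t=t_3$ it equals $-3\epsilon\Lambda'(t_3)\sinh t_3\cosh t_3>0$. These nine zeros have index $+1$.

We now choose $F$ to be positive at these nine zeros only. The positive function $\Gamma(t)=\cosh t\cosh(t-2t_2)$ has a strict global minimum at $t_2$. Pick $\delta$ with $\epsilon\Gamma(t_2)<\delta<\epsilon\Gamma(t_i)$ for $i=1,3,4$, and set
\begin{equation}
F=e^{3t}\bigl[\Lambda(t)\Gamma(t)+\delta\cos3\phi+\eta\cosh t\bigr].
\end{equation}
The product $\Lambda\Gamma=\sinh t\,(\cosh t-2\sinh t)\cosh(t-2t_2)$ is a combination of $e^{\pm t}$ and $e^{\pm3t}$, so $F\in\cP_{3,3}$. The coefficients of $e^{3t}$ and $e^{-3t}$ in this product are both negative, so $d_p<0$ at both poles. At a zero of $G$ with $t=t_i$,
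\[
e^{-3t}F=[\delta-\epsilon\Gamma(t_i)]\cos3\phi+\eta\cosh t_i .
\]
For small $\eta>0$ this is positive for $i=3$ and negative for $i=1,2,4$. At the six equatorial zeros $F=\eta>0$. The field therefore vanishes nowhere, and Eq.~\eqref{eq:index} gives $\deg\bs d=9-1=8$. The field $-\bs d$ has degree $-8$.

We have shown that $\mathcal S_N\supseteq\mathbb Z\cap[-c_N,c_N]$ for $N=1,2,3$. Since
\begin{equation}
c_{N+2}-c_N=3N+3\qquad(N\ge2),
\end{equation}
Eq.~\eqref{eq:step} extends the inclusion to all orders. By Sec.~\ref{sec:sphere}, each of these fields is the Bloch vector on $S_p^2$ of a local conserved operator of order at most $N$. Together with Eq.~\eqref{eq:Cdeg} and the bounds of Sec.~\ref{sec:bound}, this proves Eq.~\eqref{eq:spectrum}.

\section{Global extension properties of the local resolutions}
\label{sec:global}

We now pass from a single sphere to the whole momentum space. Every first-order conserved operator that is not scalar on the doublet belongs to exactly one row of Table~\ref{tab:types}. Its projectors have no limit at any point of the defect set. The \emph{charge} of an isolated defect is the degree of $\bs n_Q$ on a small sphere around it. The examples in the table use the family
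\begin{equation}
Q_\tau=(1-\tau)T_z+(1+\tau)K_m .
\label{eq:family}
\end{equation}

\begin{table}[tbp]
\centering\small
\begin{tabularx}{\textwidth}{@{}l X l l@{}}
\toprule
type & defect set & charges & examples\\
\midrule
smooth & empty & & $K_m$\\
monopole & one point & $\pm1$ & helicity\\
pair & two points & $+1$ and $-1$ & $Q_\tau$, $0<\tau<1$\\
neutral & one point & $0$ & $Q_0$\\
conic & line, ellipse, parabola, or hyperbola branch & & $K$; $Q_\tau$, $-1<\tau<0$\\
\bottomrule
\end{tabularx}
\caption{The five extension types of first-order conserved resolutions. All listed examples commute with $J_z$. The three operators of Ref.~\cite{GXG} represent the smooth type, the monopole type, and the straight-line case of the conic type.}
\label{tab:types}
\end{table}

\subsection{First-order reductions: five types of defect}

For $N=1$ the ten coefficients in Eq.~\eqref{eq:generalQ} are constants. The variable $\bs X=\p/(E+m)$ maps momentum space diffeomorphically onto the open unit ball, preserving orientation, and $X^2=(E-m)/(E+m)$. Equation~\eqref{eq:d} becomes $\bs d=(E+m)\bs V(\bs X)$, where
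\begin{equation}
\bs V=\bs a+h\bs X+\bs X\times\bs y+2(\bs c\cdot\bs X)\bs X-X^2\bs c,
\qquad \bs a=\frac{\bs u+\bs v}{2},\quad \bs c=\frac{\bs u-\bs v}{2}.
\label{eq:CKV}
\end{equation}
This is the general conformal Killing field of $\mathbb R^3$. The zero sets of conformal fields are a classical subject~\cite{Blair}, and we give the short argument needed here.

If $\bs V$ has no zero in the ball, the resolution is of the smooth type. Otherwise let $\bs X_0$ be any zero in the ball, and put $\bs\xi=\bs X-\bs X_0$. Define
\[
L\bs\xi=h'\bs\xi+\bs\xi\times\bs y',\qquad
h'=h+2\bs c\cdot\bs X_0,\qquad \bs y'=\bs y+2\bs X_0\times\bs c .
\]
Let $R_\xi$ be the reflection in the plane orthogonal to $\bs\xi$, and let $\widetilde{\bs\xi}=\bs\xi/\xi^2$. Then
\begin{equation}
\bs V=L\bs\xi+2(\bs c\cdot\bs\xi)\bs\xi-\xi^2\bs c
=-\xi^2R_\xi\bigl(\bs c+L^T\widetilde{\bs\xi}\bigr).
\label{eq:inversion}
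\end{equation}
If $L\neq0$, the limits of $\bs n_Q$ along opposite directions $\pm\bs\xi$ with $L\bs\xi\ne0$ are opposite. If $L=0$, then $\bs c\ne0$ and $\bs n_Q=-R_\xi\bs c/|\bs c|$ depends on the direction of $\bs\xi$. In neither case do the projectors have a limit at $\bs X_0$.

The other zeros of $\bs V$ in $\mathbb R^3$ correspond to the nonzero solutions of $L^T\widetilde{\bs\xi}=-\bs c$. Since $\det L=h'(h'^2+|\bs y'|^2)$, there are three cases.

Suppose first that $h'\neq0$. The zero $\bs X_0$ is nondegenerate and has charge $\sgn h'$. If $\bs c=0$, it is the only zero. If $\bs c\neq0$, there is exactly one more in $\mathbb R^3$. Its charge is $-\sgn h'$ by Eq.~\eqref{eq:inversion}, because inversion reverses orientation and $-R_\xi$ preserves it. The resolution is of the pair type if there is a second zero in the ball, and of the monopole type otherwise.

Suppose next that $h'=0$, $\bs y'\ne0$, and $\bs c\cdot\bs y'=0$. The solutions $\widetilde{\bs\xi}$ form a line, so the zero set of $\bs V$ is a circle or a line through $\bs X_0$. Such a curve is cut out by two equations of the form $A_0X^2+\bs A_1\cdot\bs X+A_2=0$. Inside the ball each equation reads
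\[
A_0(E-m)+\bs A_1\cdot\p+A_2(E+m)=0 .
\]
The defect is thus the intersection of the positive mass shell with a two-dimensional plane. Its projection to momentum space is a straight line if the plane contains the energy direction. Otherwise it is an ellipse, a parabola, or one branch of a hyperbola.

In the remaining case $h'=0$ and $\bs c$ is not in the range of $L^T$. Then $\bs c\ne0$, and $\bs X_0$ is the only zero in $\mathbb R^3$. Its charge can be computed on a large sphere in $\bs\xi$, where the quadratic term, of norm $\xi^2|\bs c|$, dominates. That term is even in $\bs\xi$, and an even map $S^2\to S^2$ has degree zero. This is the neutral type, and the classification is complete.

\subsection{Cylindrical realization of the additional types}

The operators~\eqref{eq:family} commute with $H$, $\p$, and $J_z$, so they resolve the same cylindrical doublets as $K$, $K_m$, and helicity. They have $\bs a=-\tau\bs e_z$, $\bs c=\bs e_z$, $\bs y=0$, and $h=0$. In cylindrical components,
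\begin{equation}
\bs V=2X_rX_z\,\bs e_r+(X_z^2-X_r^2-\tau)\,\bs e_z .
\end{equation}
For $0<\tau<1$ there are two defects on the axis, at $k_z=\pm2m\sqrt\tau/(1-\tau)$, with charges $\pm1$. For $-1<\tau<0$ the defect is the ring $k_z=0$, $\kappa=2m\sqrt{-\tau}/(1+\tau)$. At the transition,
\begin{equation}
Q_0=T_z+K_m,\qquad
\bs d=(E-m)(\sin2\theta\,\bs e_r+\cos2\theta\,\bs e_z).
\end{equation}
The eigenlines of $Q_0$ are smooth and Chern trivial on every nonzero sphere, like those of $K_m$, but they have no limit at the origin. Vanishing of the Chern number on all spheres is therefore insufficient for extension, even for first-order cylindrical resolutions.

\subsection{Axial symmetry at arbitrary order}

Suppose that $[Q,J_z]=0$ and that $Q$ is regular on $S_p^2$. The frame $U$ is rotationally covariant, so $\bs n_Q(\mathcal R\p)=\mathcal R\bs n_Q(\p)$ for every rotation $\mathcal R$ about the $z$ axis. Thus $\bs n_Q$ equals $\pm\bs e_z$ at each pole and is determined by its values on one meridian. We may smooth this meridional path with its endpoints fixed, without changing the degree. Since $\partial_\phi\bs n_Q=\bs e_z\times\bs n_Q$, the area density is $\bs n_Q\cdot(\partial_\theta\bs n_Q\times\partial_\phi\bs n_Q)=-\partial_\theta n_Q^z$. Integration gives
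\begin{equation}
C_{Q,s}=-\frac s2\left(n_Q^z\big|_{\theta=0}-n_Q^z\big|_{\theta=\pi}\right)\in\{-1,0,1\}.
\end{equation}
This is the continuous-rotation form of the known relation between monopole charges and rotation eigenvalues~\cite{FGDB}. Every operator with $|C|\ge2$ must break axial symmetry.

\subsection{Equivalence classes on a momentum sphere}

Two regular resolutions $Q$ and $Q'$ are related by a continuous map $g:S_p^2\to SU(2)$, with $\pi_{Q',s}=g\pi_{Q,s}g^\dagger$, if and only if $C_{Q,+}=C_{Q',+}$. Necessity holds because $g$ identifies the eigenlines, as noted in Ref.~\cite{GXG}. Conversely, equal Chern numbers give unitary isomorphisms between the corresponding eigenlines for both signs of $s$. Their direct sum is a map to $U(2)$. Its determinant has a continuous square root on the simply connected sphere, and dividing by this root gives $g$.

By Eq.~\eqref{eq:spectrum}, the regular resolutions of order at most $N$ therefore fall into exactly $2c_N+1$ classes. For $N=1,\dots,5$ these numbers are $3$, $9$, $17$, $27$, and $41$. The axially symmetric resolutions occupy the same three classes at every order.

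\section{Discussion and conclusions}
\label{sec:discussion}

We have determined which line bundles over a momentum sphere can be selected from the positive-energy Dirac doublet by a local conserved operator of a given order. Every line bundle occurs at some finite order, and the least order needed for Chern number $C$ grows as $\sqrt{4|C|/3}$. The exact spectrum is independent of the mass and of the radius of the sphere, although the operators that realize it depend on both.

The three resolutions of Ref.~\cite{GXG} belong to the ten-parameter first-order family, whose Bloch vectors are conformal Killing fields on the unit ball up to a positive factor. That family has five extension types. The monopole pair and the neutral point are absent from the earlier comparison, and both arise from linear combinations of $K_m$ with the polarization operator $T_z$.

These results concern translation-invariant operators in the free massive bulk theory. For $N\ge2$ we have classified the eigenlines on spheres, but not the shapes of their three-dimensional defect sets. In particular, $c_N$ bounds the charge of an isolated defect at the origin, and we have not shown that a single defect attains it. Boundaries and external fields change the set of conserved operators and require their own analysis.

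\begin{thebibliography}{99}

\bibitem{JiangLiao} Y.~Jiang and J.~Liao, Phys. Rev. Lett. \textbf{117} (2016) 192302.

\bibitem{MDC} B.~Mihaila, J.~F.~Dawson and F.~Cooper, Phys. Rev. D \textbf{74} (2006) 036006.

\bibitem{Serbo} V.~Serbo, I.~P.~Ivanov, S.~Fritzsche, D.~Seipt and A.~Surzhykov, Phys. Rev. A \textbf{92} (2015) 012705.

\bibitem{Companion} Z.~Guo, B.~Xu and Q.~Gu, \emph{Unified exact cylindrical Dirac modes and symmetry-resolved quantum geometry}, arXiv:2608.10563.

\bibitem{GXG} Z.~Guo, B.~Xu and Q.~Gu, \emph{Global structure and holonomy of conserved resolutions in the cylindrical Dirac doublet}, arXiv:2608.14041.

\bibitem{FradkinGood} D.~M.~Fradkin and R.~H.~Good, \emph{Electron polarization operators}, Rev. Mod. Phys. \textbf{33} (1961) 343.

\bibitem{BordovitsynTernov} V.~A.~Bordovitsyn and I.~M.~Ternov, \emph{Poincar\'e invariant representation of the spin in quantum theory}, Theor. Math. Phys. \textbf{51} (1982) 529.

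\bibitem{McLenaghanSpindel} R.~G.~McLenaghan and Ph.~Spindel, \emph{Quantum numbers for Dirac spinor fields on a curved space-time}, Phys. Rev. D \textbf{20} (1979) 409.

\bibitem{Prodan} E.~Prodan, \emph{Robustness of the spin-Chern number}, Phys. Rev. B \textbf{80} (2009) 125327.

\bibitem{PalmerducaQin} E.~Palmerduca and H.~Qin, \emph{Helicity is a topological invariant of massless particles: $C=-2h$}, Phys. Rev. Research \textbf{7} (2025) L022001.

\bibitem{PO} I.~G.~Petrovskii and O.~A.~Oleinik, \emph{On the topology of real algebraic surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{13} (1949) 389.

\bibitem{Arnold} V.~I.~Arnold, \emph{Index of a singular point of a vector field, the Petrovskii--Oleinik inequality, and mixed Hodge structures}, Funct. Anal. Appl. \textbf{12} (1978) 1.

\bibitem{Khovanskii} A.~G.~Khovanskii, \emph{Index of a polynomial field}, Funct. Anal. Appl. \textbf{13} (1979) 38.

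\bibitem{AJ} C.~Arriagada Cort\'es and V.~Juri\v{c}i\'c, \emph{Maximal Chern numbers from finite-range hopping}, arXiv:2609.31437.

\bibitem{Sticlet} D.~Sticlet, F.~Pi\'echon, J.-N.~Fuchs, P.~Kalugin and P.~Simon, \emph{Geometrical engineering of a two-band Chern insulator in two dimensions with arbitrary topological index}, Phys. Rev. B \textbf{85} (2012) 165456.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer (1998), Sec.~2.8.

\bibitem{GH} P.~Griffiths and J.~Harris, \emph{Principles of Algebraic Geometry}, Wiley (1978), Ch.~5.

\bibitem{CSC} D.~A.~Cox, T.~W.~Sederberg and F.~Chen, \emph{The moving line ideal basis of planar rational curves}, Comput. Aided Geom. Design \textbf{15} (1998) 803.

\bibitem{Blair} D.~E.~Blair, \emph{On the zeros of a conformal vector field}, Nagoya Math. J. \textbf{55} (1974) 1.

\bibitem{FGDB} C.~Fang, M.~J.~Gilbert, X.~Dai and B.~A.~Bernevig, \emph{Multi-Weyl topological semimetals stabilized by point group symmetry}, Phys. Rev. Lett. \textbf{108} (2012) 266802.

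\end{thebibliography}
\end{document}
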